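\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathcal N}

\title[Flow curves of critical vector fields]{Weil--Petersson Teichm\"uller space and flow curves of critical vector fields: the exact range and the sharp growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62, 30F60; Secondary 42B35, 46E35}
\keywords{Weil--Petersson class; integrable Teichm\"uller space; flow; Besov space; Triebel--Lizorkin space}

\begin{document}

\begin{abstract}
Shen and Tang proved that the flow of a continuous $H^{3/2}$ vector field on the circle is a $C^1$ curve in the group of homeomorphisms $g$ with $\log g'\in H^{1/2}$. We find all critical Besov and Triebel--Lizorkin spaces, with $0<p,q\le\infty$, that can replace $H^{1/2}$ in this statement. They are $F^{1/p}_{p,q}$ and $B^{1/p}_{p,1}$ with $1\le p,q<\infty$. For these spaces the flow map is a homeomorphism from time-integrable fields onto $W^{1,1}$ curves, and the same holds in every integrable Teichm\"uller space $T_p$, $p\ge1$. We also find the optimal growth of $\log g'$ in terms of the length $L$ of the flow curve. It is polynomial, and in the Weil--Petersson case it is $L+L^3$.
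\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with flows on the unit circle $S^1$ at the critical regularity which occurs in the Weil--Petersson geometry of the universal Teichm\"uller space.

Let $1\le p<\infty$. A sense-preserving homeomorphism of $S^1$ is called $p$-Weil--Petersson if it has a quasiconformal extension to the unit disk whose Beltrami coefficient $\nu$ satisfies
\[
\iint_{|z|<1}|\nu(z)|^p(1-|z|^2)^{-2}\,dxdy<\infty .
\]
Those which fix three given points form the integrable Teichm\"uller space $T_p$. The Bers embedding identifies $T_p$ with a domain in a complex Banach space (see \cite{Ma}). For $p=2$ one obtains the Weil--Petersson class $\WP(S^1)$ and the Hilbert manifold structure of Takhtajan--Teo \cite{TT}. By a theorem of Shen \cite{Sh}, $g\in\WP(S^1)$ precisely when $g$ is absolutely continuous and $\log g'\in H^{1/2}$.

We write $S^1=\R/2\pi\Z$, regard vector fields as real periodic functions, and replace homeomorphisms by their increasing lifts. The flow of a time-dependent field $\lambda_t=\lambda(t,\cdot)$ is defined by
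\begin{equation}\label{flow}
\partial_tg_t(x)=\lambda_t(g_t(x)),\qquad g_0=\id .
\end{equation}
The following result was conjectured by Gay-Balmaz--Ratiu \cite{GR}.

\begin{theorem}[\cite{Sh}, \cite{ST}]\label{old}
If $\lambda\in C^0([0,M],H^{3/2})$, then $t\mapsto g_t$ is a $C^1$ curve in the Hilbert manifold $\WP(S^1)$, and $t\mapsto\log g_t'$ is a $C^1$ curve in $H^{1/2}$.
\end{theorem}

The space $H^{1/2}$ is one of the scale-invariant Besov and Triebel--Lizorkin spaces
\[
B_{p,q}=B^{1/p}_{p,q}(S^1),\qquad F_{p,q}=F^{1/p}_{p,q}(S^1),\qquad 0<p,q\le\infty ,
\]
which we call the \emph{critical spaces}. Here $B_p=B_{p,p}=F_{p,p}$ is the space associated with $T_p$, and $B_2=H^{1/2}$. For $1<p<\infty$, $F_{p,2}$ is the Sobolev space $H^{1/p,p}$, while $F_{\infty,2}=\BMO$. For a critical space $X$ put
\[
X^1=\{\lambda:\lambda'\in X\},\qquad
G_X=\{g: g\text{ is absolutely continuous},\ \log g'\in L^1\cap X\}.
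\]
Fields in $X^1$ are Zygmund functions. So \eqref{flow} has a unique solution by homeomorphisms (see \cite{Re}), although the field need not be Lipschitz. Our first result gives the exact range of Theorem \ref{old}.

\begin{theorem}\label{class}
Let $X$ be a critical space. The flow of every $\lambda\in C^0([0,1],X^1)$ stays in $G_X$ if and only if $X$ is one of the following:
\begin{enumerate}
\item[(i)] $F_{p,q}$ with $1\le p<\infty$ and $1\le q\le\infty$;
\item[(ii)] $B_{p,1}$ with $1\le p<\infty$;
\item[(iii)] $\BMO$.
\end{enumerate}
Among these, $t\mapsto\log g_t'$ is a $C^1$ curve in $X$ for every such $\lambda$ if and only if $X$ is of type {\rm(i)} with $q<\infty$ or of type {\rm(ii)}.
\end{theorem}

For the types (i) and (ii), continuity in time is not needed, and the growth of the flow can be determined. Put
\[
\kappa=p\ \text{ for type (i)},\qquad \kappa=1\ \text{ for type (ii)},\qquad
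L(t)=\int_0^t\|\lambda_s'\|_X\,ds .
\]

\begin{theorem}\label{growth}
Let $X$ be of type {\rm(i)} or {\rm(ii)} and $\lambda\in L^1([0,M],X^1)$. Then $g_t\in G_X$, and
\begin{align}
\|u\circ g_t^{\pm1}\|_X&\le C\,(1+L(t))^{\kappa}\,\|u\|_X\qquad(u\in X),\label{comp}\\
\|\log g_t'\|_X&\le C\,\bigl(L(t)+L(t)^{\kappa+1}\bigr).\label{logb}
\end{align}
Both bounds are optimal. For every $L>0$ there is a smooth field on $[0,1]\times S^1$ with $L(1)\le L$ such that $\|\log g_1'\|_X\ge c(L+L^{\kappa+1})$, and such that $u\mapsto u\circ g_t$ has norm at least $c(1+L)^\kappa$ for some $t$. The constants $c,C>0$ depend only on $X$.
\end{theorem}

In the setting of Theorem \ref{old} this reads $\|\log g_t'\|_{H^{1/2}}\le C(L+L^3)$, and the exponent $3$ cannot be lowered.

For these types, $g\mapsto(g(0),\log g')$ is a bijection from $G_X$ onto $\R\times X/\R$ (see Section 3). We use it as a global chart. A $W^{1,r}$ curve in a Banach space means the indefinite integral of a Bochner $L^r$ function. The next theorem contains the converse of Theorem \ref{old}, as well as the continuous dependence on the field.

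\begin{theorem}\label{corr}
Let $X$ be of type {\rm(i)} with $q<\infty$ or of type {\rm(ii)}, and let $1\le r<\infty$. The map $\lambda\mapsto(g_t)$ is a homeomorphism from $L^r([0,M],X^1)$ onto the space of $W^{1,r}$ curves in $G_X$ starting at $\id$. It is also a homeomorphism from $C^0([0,M],X^1)$ onto the space of $C^1$ curves starting at $\id$. In both cases $\frac d{dt}\log g_t'=\lambda_t'\circ g_t$ in $X$, almost everywhere and everywhere respectively.
\end{theorem}

The same holds for the standard complex structure of $T_p$. We normalize at the points $0,\pi,3\pi/2$.

\begin{theorem}\label{teich}
Let $1\le p,r<\infty$, and let $V_p$ be the space of fields with $\lambda'\in B_p$ which vanish at the three normalization points. The flow map is a homeomorphism from $L^r([0,M],V_p)$ onto the space of $W^{1,r}$ curves in $T_p$ starting at $\id$. It is also a homeomorphism from $C^0([0,M],V_p)$ onto the space of $C^1$ curves in $T_p$ starting at $\id$.
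\end{theorem}

Let us describe the closest earlier work. Above the critical smoothness, flows of time-integrable fields were studied by Bruveris--Vialard \cite{BV} and Nenning \cite{Ne}. Flows of $H^{3/2}$ fields were studied by Figalli \cite{Fi} before \cite{Sh} and \cite{ST}. The sufficiency of (iii) is a theorem of Jiang--Li--Xiao \cite{JLX}, which we quote. In that case the sharp growth is exponential. For $H^{1/2}$, estimating the composition operator by the dilatation of the flow also gives only an exponential bound. The analytic parametrization of $T_p$ by logarithmic derivatives on the line is due to Shen--Tang \cite{ST} for $p=2$, Wei--Matsuzaki \cite{WM} for $p>1$, and Matsuzaki \cite{Ma} for $p\ge1$. We use it only to deduce Theorem \ref{teich}.

In $\R^n$, $n\ge2$, Koskela--Yang--Zhou \cite{KYZ} proved the quasiconformal invariance of a range of critical Triebel--Lizorkin spaces. This was applied to transport equations in \cite{CJMO}. Koch--Koskela--Saksman--Soto \cite{KKSS} showed that the invariance fails for Besov spaces with $q\ne p$. Their idea of moving bumps to different scales is used in Section 7, where the map must also be generated by an arbitrarily small field. The scheme used there (deform, perturb, glue) is modelled on Bourgain--Li \cite{BL}. Our treatment of type (ii) adapts Vishik's logarithmic estimate \cite{Vi}.

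\section{Critical Besov and Triebel--Lizorkin spaces}

In this section we fix the norms and list the standard facts that we need (see \cite{Tr}, \cite{FJ}, and \cite{ScT} for the periodic setting). We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $X$ and on fixed auxiliary functions. We write $A\asymp B$ if also $B\lesssim A$. The mean of $u$ over an interval $J$ is $u_J$.

Fix an even smooth function $0\le\varphi\le1$ with compact support in $\{1/2<|\xi|<2\}$ such that $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Then $\varphi=1$ near $\pm1$. Let $\Delta_j$ be the Fourier multiplier with symbol $\varphi(2^{-j}\xi)$. For a real periodic distribution $u$,
\[
\|u\|_{B_{p,q}}=\bigl\|\,(2^{j/p}\|\Delta_ju\|_p)_{j\ge0}\bigr\|_{\ell^q},\qquad
\|u\|_{F_{p,q}}=\bigl\|\,\|(2^{j/p}\Delta_ju)_{j\ge0}\|_{\ell^q}\bigr\|_p\quad(p<\infty),
\]
\[
\|u\|_{F_{\infty,q}}=\sup_J\Bigl(\frac1{|J|}\int_J\sum_{2^j|J|\ge1}|\Delta_ju|^q\Bigr)^{1/q},\qquad F_{\infty,\infty}=B_{\infty,\infty}.
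\]
These expressions vanish on constants. The topologies of $X$ and $X^1$ are given by $|\hat u(0)|+\|u\|_X$ and $|\hat\lambda(0)|+\|\lambda'\|_X$. By Fatou's lemma, $\|\cdot\|_X$ is lower semicontinuous under convergence of distributions. Smooth functions are multipliers of $X$, and they are dense if $p,q<\infty$. The spaces increase with $q$, and $F_{p,q}\subset B_{p,\infty}$. The Sobolev, Franke and Jawerth embeddings (\cite{Fr}, \cite{Ja}) state that
\begin{equation}\label{emb}
B_{p,q}\subset B_{p_1,q},\qquad B_{p_0,p}\subset F_{p,q}\subset B_{p_1,p}\qquad(p_0<p<p_1\le\infty).
\end{equation}
In particular, $X\subset B_{2p,\kappa}\subset B_{\infty,\kappa}$ for the types (i) and (ii).

Fix an even $\phi\in C_c^\infty(-1,1)$ with integral $1$, and let $\psi=\phi''$. For $x\in S^1$ and $y>0$ put
\[
\Psi u(x,y)=\int u(x+yz)\psi(z)\,dz,\qquad
\Omega_ru(x,y)=\Bigl(\int_{-1}^1|u(x+yz)-u(x)|^rdz\Bigr)^{1/r},
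\]
and for a function $H(x,y)$ put
\[
\N(H)=\Bigl\|\,\|y^{-1/p}H(x,y)\|_{L^q((0,\infty),\,dy/y)}\Bigr\|_{L^p(S^1,\,dx)} .
\]

\begin{proposition}[{\cite[2.4.6, 3.5.3]{Tr}}]\label{means}
Let $X$ be of type {\rm(i)}. Then $\N(\Psi u)\asymp\|u\|_X$. If $p>1$, $1<r\le p$ and $1-1/r<1/p$, then also $\N(\Omega_ru)\lesssim\|u\|_X$.
\end{proposition}

The usual statements have $0<y<1$ and an additional low-frequency term. Modulo constants this makes no difference. Indeed, if $\hat u(0)=0$ and $y\ge1$, then $|\Psi u|\lesssim\|u\|_1$ and $\Omega_ru\lesssim|u(x)|+\|u\|_r$. Moreover $|\hat u(n)|\lesssim\N(\Psi u)$ for $n\neq0$.

Let $\omega_r(u,y)=\sup_{|h|\le y}\|u(\cdot+h)-u\|_r$. Let $\mathrm{Var}_r(u)$ be the $r$-variation of $u$ on $S^1$, which is invariant under homeomorphisms.

\begin{proposition}[\cite{Pe}]\label{var}
For $1<r<\infty$,
\[
\sup_{y>0}y^{-1/r}\omega_r(u,y)\lesssim \mathrm{Var}_r(u)\lesssim\|u\|_{B_{r,1}}\asymp\int_0^\infty y^{-1/r}\omega_r(u,y)\frac{dy}y .
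\]
\end{proposition}

Finally we introduce some test fields. Let $p<\infty$, and let $b$ be smooth and supported in $[-2,2]$. For $j\ge0$, extend $b(2^j\cdot)$ periodically from $[-\pi,\pi]$. The size of the kernel of $\Delta_k$ for $k\le j$, and its vanishing moments for $k>j$, give
\begin{equation}\label{bump}
2^{k/p}\|\Delta_k[b(2^j\cdot)]\|_p\le C(b,p)\,2^{-|k-j|}.
\end{equation}
Fix an odd smooth $\eta$ supported in $[-2,2]$ with $\eta(x)=x$ on $[-1,1]$, and put
\[
\sigma_{l,n}(x)=\frac1n\sum_{j=l}^{l+n-1}2^{-j}\eta(2^jx)\qquad(l\ge0,\ n\ge1).
\]
Then $\sigma_{l,n}(x)=x$ for $|x|\le2^{1-l-n}$. By \eqref{bump} and the embedding $B_{p/2,p}\subset F_{p,q}$,
\begin{equation}\label{sigma}
\|\sigma_{l,n}'\|_{B_{p,q}}\lesssim n^{1/q-1},\qquad \|\sigma_{l,n}'\|_{F_{p,q}}\lesssim n^{1/p-1}.
\end{equation}

We shall often run smooth autonomous fields $\xi_1,\dots,\xi_n$ one after another, each for unit time. After a change of time, the resulting map is the map $g_1$ of a smooth field $\lambda$ on $[0,1]\times S^1$ with
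\begin{equation}\label{concat}
L(1)=\sum_i\|\xi_i'\|_X,\qquad \sup_t\|\lambda_t'\|_X\le2n\max_i\|\xi_i'\|_X .
\end{equation}

\section{BMO estimates}

In Sections 3--6, $X$ is of type (i) or (ii), and $\theta=1-1/\kappa\in[0,1)$. We start with a scale-invariant form of Trudinger's inequality.

\begin{lemma}\label{trud}
For every bounded interval $J$ and every $m\ge1$,
\[
\Bigl(\frac1{|J|}\int_J|u-u_J|^m\Bigr)^{1/m}\lesssim m^\theta\|u\|_X .
\]
\end{lemma}

\begin{proof}
We may assume that $m\ge2p$ and, by periodicity, that $|J|\asymp2^{-k}$ with $k\ge0$. Put $c_j=2^{j/(2p)}\|\Delta_ju\|_{2p}$, so that $\|c\|_{\ell^\kappa}\lesssim\|u\|_X$. Bernstein's inequality gives $\|(\Delta_ju)'\|_\infty\lesssim2^jc_j$ and $\|\Delta_ju\|_m\lesssim2^{-j/m}c_j$. Hence the left side is at most a constant times
\[
\sum_{j\le k}2^{j-k}c_j+\sum_{j>k}2^{(k-j)/m}c_j\lesssim m^\theta\|c\|_{\ell^\kappa}. \qedhere
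\]
\end{proof}

Since $\theta<1$, the exponential series shows that $u\mapsto e^u$ is real analytic from $X$ to $L^m$ for every $m<\infty$. It also shows that the means of $e^{m|u-u_J|}$ over $J$ are bounded in terms of $m$ and $\|u\|_X$. In particular the chart of Section 1 is a bijection. If $g\in G_X$ and $\|\log g'\|_X\le R$, then $g'$ is an $A_2$ weight with constant $C(R)$. As $g'$ has mean $1$,
\begin{equation}\label{Lm}
\|g'\|_m+\|1/g'\|_m\le C(m,R),\qquad \|f\circ g^{\pm1}\|_1\le C(R)\|f\|_2 .
\end{equation}
The second bound follows from the first by a change of variables. Jones's theorem \cite{Jo}, in the quantitative form of \cite[Lemma 2.2]{JLX}, gives
\begin{equation}\label{jones}
\|f\circ g^{-1}\|_{\BMO}\le C(R)\|f\|_{\BMO}.
\end{equation}

The next lemma is the source of the polynomial growth.

\begin{lemma}\label{bmo}
Let $\kappa>1$ and let $\lambda$ be smooth. Then for smooth $u$,
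\[
\|u\circ g_t^{\pm1}\|_{\BMO}\lesssim(1+L(t))^{\kappa-1}\|u\|_X .
\]
\end{lemma}

\begin{proof}
Fix a bounded interval $I$. For a smooth diffeomorphism $g$ put
\[
D_g(x,z)=\log\frac{g(x)-g(z)}{(x-z)g'(x)},\qquad
\mathcal E(g)=\frac1{|I|^2}\int_I\int_I|D_g(x,z)|\,dxdz .
\]
Write $\delta u(\xi,\zeta)=u(\xi)-u_{[\xi,\zeta]}$, where the mean is over the interval between $\xi$ and $\zeta$. We claim that
\begin{equation}\label{entropy}
\frac1{|I|^2}\int_I\int_I|\delta u(g(x),g(z))|\,dxdz\lesssim(1+\mathcal E(g))^\theta\|u\|_X .
\end{equation}

By homogeneity we may take $\|u\|_X$ to be a small constant. Put $F=|\delta u|^{1/\theta}$. If $\rho\le|\xi-\zeta|\le2\rho$ and $J=[\zeta-2\rho,\zeta+2\rho]$, then $|u_{[\xi,\zeta]}-u_J|\lesssim\|u\|_X$. So Lemma \ref{trud} and the exponential series give $\int_{\rho\le|\xi-\zeta|\le2\rho}e^{F(\xi,\zeta)}d\xi\le C\rho$. Summing over dyadic scales, we obtain
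\[
\int_\R e^{F(\xi,\zeta)}\frac{\rho\,d\xi}{\rho^2+(\xi-\zeta)^2}\le C\qquad(\zeta\in\R,\ \rho>0).
\]
For $z\in I$ take $\zeta=g(z)$ and $\rho=|I|g'(z)$, and substitute $\xi=g(x)$. For $x\in I$ we have $|g(x)-g(z)|\le\rho\,e^{D_g(z,x)}$. Hence
\[
\frac1{|I|}\int_I e^{F(g(x),g(z))}\,\frac{g'(x)/g'(z)}{1+e^{2D_g(z,x)}}\,dx\le C .
\]
Apply Jensen's inequality in $x$ and average over $z\in I$. The term $\log(g'(x)/g'(z))$ cancels by antisymmetry. Therefore the mean of $F(g(x),g(z))$ over $I\times I$ is at most $C+2\mathcal E(g)$. H\"older's inequality now gives \eqref{entropy}.

By \eqref{flow}, $\partial_tD_{g_t}(x,z)=-\delta\lambda_t'(g_t(x),g_t(z))$. Applying \eqref{entropy} to $\lambda_s'$, we get
\[
\mathcal E(g_t)\le C\int_0^t\|\lambda_s'\|_X(1+\mathcal E(g_s))^\theta\,ds .
\]
Integrating this inequality gives $1+\mathcal E(g_t)\lesssim(1+L(t))^\kappa$. Since $u(\xi)-u(\zeta)=\delta u(\xi,\zeta)-\delta u(\zeta,\xi)$ and $\kappa\theta=\kappa-1$, a second use of \eqref{entropy} bounds the mean oscillation of $u\circ g_t$ on $I$ as required. Finally, $g_t^{-1}$ is the time-$t$ map of the field $-\lambda_{t-s}$, whose flow has the same length.
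\end{proof}

\section{Flows of smooth vector fields}

In this section $\lambda$ and $u$ are smooth. We write $v_t=\lambda_t'$ and $u_t=u\circ g_t^{-1}$, so that $\partial_tu_t=-\lambda_tu_t'$. To estimate $u_t$ without using $\|v_t\|_\infty$, we let the scale variable $y$ move with the flow.

\begin{lemma}\label{tame}
Let $X=F_{p,q}$ be of type {\rm(i)}. If $p>1$, then
\[
\|u_t\|_X\lesssim\|u\|_X+\int_0^t\|v_s\|_X\|u_s\|_{\BMO}\,ds .
\]
If $p=1$, then $\|u_t\|_X\lesssim(1+L(t))\|u\|_X$.
\end{lemma}

\begin{proof}
Put $\mu_t(x,y)=\int v_t(x+yz)\phi(z)dz$. Define $\Gamma_t(x,y)=(g_t(x),Y_t(x,y))$ by
\[
\partial_tY_t=Y_t\,\mu_t(g_t(x),Y_t),\qquad Y_0=y .
\]
As $\mu$ is smooth and bounded, $Y_t(x,\cdot)$ is an increasing diffeomorphism of $(0,\infty)$. Set
\[
\rho_t=\Bigl(\frac{y\,g_t'(x)}{Y_t}\Bigr)^{1/p}\Bigl(\frac{y\,\partial_yY_t}{Y_t}\Bigr)^{1/q}.
\]
Changing variables, first in $y$ and then in $x$, we find that $\N(\rho_t\cdot H\circ\Gamma_t)=\N(H)$ for every $H$. Differentiation gives $\partial_t[\rho_t\cdot(\Psi u_t)\circ\Gamma_t]=\rho_t\cdot E_t\circ\Gamma_t$, where
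\[
E_t=(\partial_t+\lambda_t(x)\partial_x+y\mu_t\partial_y)\Psi u_t
+\Bigl(\frac{v_t(x)-\mu_t}p+\frac{y\partial_y\mu_t}q\Bigr)\Psi u_t .
\]
By Minkowski's inequality,
\begin{equation}\label{duh}
\N(\Psi u_t)\le\N(\Psi u)+\int_0^t\N(E_s)\,ds .
\end{equation}

Fix $t,x,y$ and put $P(z)=\int_0^z(v_t(x+y\zeta)-\mu_t(x,y))\,d\zeta$. For any constant $c$, the first term of $E_t$ equals
\[
-\int y\,u_t'(x+yz)P(z)\psi(z)\,dz=\int(u_t(x+yz)-c)\,(P\psi)'(z)\,dz .
\]
We have $y\partial_y\mu_t=-\int v_t(x+yz)(z\phi)'dz$. So for $1<r<\infty$, each of $\|(P\psi)'\|_r$, $|v_t(x)-\mu_t|$ and $|y\partial_y\mu_t|$ is $\lesssim\Omega_rv_t(x,y)$. Since $\Psi$ annihilates constants, we conclude that
\begin{equation}\label{E}
|E_t(x,y)|\lesssim\Omega_rv_t(x,y)\,\inf_c\|u_t(x+y\,\cdot)-c\|_{L^{r'}(-1,1)},\qquad \tfrac1r+\tfrac1{r'}=1 .
\end{equation}

If $p>1$, choose $r$ as in Proposition \ref{means}. The John--Nirenberg inequality then gives $\N(E_t)\lesssim\|v_t\|_X\|u_t\|_{\BMO}$, and \eqref{duh} completes the proof in this case.

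If $p=1$, take $r=2$. Note that $\Omega_2f(x,y)\le\sqrt2\,\Omega_2f(x,2^j)$ for $2^{j-1}\le y\le2^j$. Hence \eqref{E}, the Cauchy--Schwarz inequality and Proposition \ref{var} give
\[
\N(E_t)\lesssim\sum_{j\in\Z}2^{-j}\omega_2(v_t,2^j)\,\omega_2(u_t,2^j)\lesssim\|v_t\|_{B_{2,1}}\mathrm{Var}_2(u_t).
\]
Now $\mathrm{Var}_2(u_t)=\mathrm{Var}_2(u)$ and $X\subset B_{2,1}$. So $\N(E_t)\lesssim\|v_t\|_X\|u\|_X$, and we apply \eqref{duh} again.
\end{proof}

\begin{lemma}\label{smooth}
The estimates \eqref{comp} and \eqref{logb} hold for smooth $\lambda$ and $u$.
\end{lemma}

\begin{proof}
By time reversal, it suffices to prove \eqref{comp} for one of the two signs. For type (i) it follows from Lemmas \ref{bmo} and \ref{tame}. Since $B_{1,1}=F_{1,1}$, only $X=B_{p,1}$ with $p>1$ remains.

In that case $\|v_s\|_\infty\lesssim\|v_s\|_X$, so $g_t^{\pm1}$ is $K$-Lipschitz with $K=e^{CL(t)}$. Put $c_k=2^{k/p}\|\Delta_ku\|_p$ and $f_k=(\Delta_ku)\circ g_t$. Then
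\[
\mathrm{Var}_p(f_k)\lesssim c_k,\qquad \|f_k\|_p\le K2^{-k/p}c_k,\qquad \|f_k'\|_p\lesssim K2^{k-k/p}c_k .
\]
Consequently
\[
y^{-1/p}\omega_p(f_k,y)\lesssim c_k\min\{1,\ K(2^ky)^{-1/p},\ K(2^ky)^{1-1/p}\}.
\]
Integration against $dy/y$ gives $\|f_k\|_X\lesssim(1+\log K)c_k$. Summing over $k$ proves \eqref{comp}.

Finally, \eqref{logb} follows from \eqref{comp} and the identity
\begin{equation}\label{logid}
\log g_t'=\int_0^t\lambda_s'\circ g_s\,ds .
\end{equation}
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{growth}}

We use the following consequence of Osgood's lemma. Suppose $\lambda\in L^1([0,M],X^1)$ and $\lambda^n\to\lambda$ in $L^1([0,M],C^0)$. Since $\lambda_t$ is log-Lipschitz with an integrable constant, the flows $g^n_t(x)$ converge to $g_t(x)$ uniformly in $(t,x)$. So do their inverses.

\begin{proof}[Proof of Theorem \ref{growth} (first part)]
By restricting the field, it is enough to prove the estimates with $L(M)$ in place of $L(t)$. Extend $\lambda$ by zero and mollify it in $t$ and $x$. This gives smooth fields $\lambda^n$, of length at most $L(M)$, which converge to $\lambda$ in $L^1([0,M],W^{1,2})$.

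By Lemma \ref{smooth} and \eqref{Lm}, the derivatives of $(g_t^n)^{\pm1}$ are bounded in $L^2$. Hence $g_t^{\pm1}$ is absolutely continuous, and the second bound in \eqref{Lm} holds for it as well, uniformly in $t$. Approximating $f$ by continuous functions, we deduce that
\begin{equation}\label{conv}
f_n\to f\text{ in }L^2\quad\Longrightarrow\quad f_n\circ(g^n_t)^{\pm1}\to f\circ g_t^{\pm1}\text{ in }L^1 .
\end{equation}
By \eqref{logid}, \eqref{Lm} and dominated convergence, $\log(g^n_t)'$ converges in $L^1$ to $w_t=\int_0^t\lambda_s'\circ g_s\,ds$. As $(g^n_t)'$ is bounded in $L^2$, it converges to $e^{w_t}$ in $L^1$. Thus $g_t'=e^{w_t}$, that is, \eqref{logid} holds for $\lambda$.

Lower semicontinuity of the norm gives \eqref{logb}. It also gives \eqref{comp}, on applying Lemma \ref{smooth} and \eqref{conv} to mollifications of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth} (second part)]
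Run the fields $-(\log2)\sigma_{0,i}$, $i=1,\dots,n$, in this order, and call the resulting map $h$. The $i$-th step is multiplication by $1/2$ on $[-2^{1-i},2^{1-i}]$. So $h$ is odd, $h(x)=2^{-n}x$ on $[-1,1]$, and $h(x)=x$ for $2\le|x|\le\pi$. By \eqref{sigma}, the length of this flow is $\lesssim\sum_{i\le n}i^{1/\kappa-1}\lesssim n^{1/\kappa}$.

Put $\tilde h(x)=1+h(x-1)$ and $g=\tilde h\circ h^{-1}$. Then $g$ is also the endpoint of a smooth flow of length $\lesssim n^{1/\kappa}$. The odd map $h^{-1}$ sends $[2^{-n},2]$ onto $[1,2]$. Moreover, $\tilde h'=2^{-n}$ on $[1,2]$ and $\tilde h'=1$ on $[-2,-1]$. Hence $w=\log g'$ satisfies
\[
w(x)-w(-x)=-n\log2\qquad(2^{-n}\le x\le2).
\]
Fix an odd smooth $\zeta$ supported in $\{1\le|x|\le2\}$ with $\int_1^2\zeta=1$, and put $a_j=\int w(2^{-j}x)\zeta(x)dx$. Then $a_j=-n\log2$ for $0\le j\le n$. On the other hand, $\zeta$ is smooth with integral zero, so $|a_j|\lesssim\sum_k2^{-|j-k|}\|\Delta_kw\|_\infty$. Therefore
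\[
n^{1+1/\kappa}\lesssim\|(a_j)_{j\ge0}\|_{\ell^\kappa}\lesssim\|w\|_{B_{\infty,\kappa}}\lesssim\|w\|_X .
\]

Taking $n\asymp L^\kappa$ proves that \eqref{logb} is optimal for large $L$. For bounded $L$, use the field $\tau\sin x$ with $\tau$ a small multiple of $L$. By \eqref{logid}, $\|\log g_1'\|_X$ is at most $L(1)$ times the supremum of the norms of the operators $u\mapsto u\circ g_t$. So \eqref{comp} is optimal too.
\end{proof}

\section{Proof of Theorem \ref{corr}}

Here $X$ is as in Theorem \ref{corr}, so smooth functions are dense in $X$. Let $Z=W^{1,p}$ if $p>1$ and $Z=H^{3/2}$ if $p=1$. In both cases $Z$ embeds compactly in $X$.

\begin{lemma}\label{strong}
Let $g,g_n\in G_X$ satisfy $\|\log g'\|_X\le R$ and $\|\log g_n'\|_X\le R$.
\begin{enumerate}
\item[(a)] $\|u\circ g^{\pm1}\|_X\le C(R)\|u\|_X$ for all $u\in X$.
\item[(b)] If $g_n\to g$ uniformly, then $u\circ g_n^{\pm1}\to u\circ g^{\pm1}$ in $X$ for all $u\in X$.
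\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $g(0)=0$. Suppose first that $w=\log g'$ is smooth. For $0\le s\le1$, define circle diffeomorphisms $h_s$ by $h_s(0)=0$ and $\log h_s'=sw+c(s)$. They form the flow of a smooth field with derivative $v_s=w\circ h_s^{-1}+c'(s)$. We have
\[
\|v_s\|_X\le C(R)\Bigl(1+\int_0^s\|v_\tau\|_Xd\tau\Bigr).
\]
For $\kappa>1$ this follows from Lemma \ref{tame} and \eqref{jones}, and for $\kappa=1$ from \eqref{comp}. By Gronwall's inequality, the length of this flow is bounded in terms of $R$. So \eqref{comp} applies to $h_1=g$. For general $g$, mollify $w$ and pass to the limit as in \eqref{conv}.

(b) Since $\log(g^{-1})'=-(\log g')\circ g^{-1}$, part (a) shows that the inverses satisfy the same hypotheses. So we consider only $u\circ g_n$. By (a), \eqref{Lm} and density, we may take $u$ smooth.

The functions $u\circ g_n$ are then bounded in $Z$. For $p>1$ this is \eqref{Lm}. For $p=1$, $\log g_n'$ is bounded in the algebra $H^{1/2}\cap L^\infty$, and hence so is $(u'\circ g_n)g_n'$. As $u\circ g_n\to u\circ g$ uniformly, compactness gives convergence in $X$.
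\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
For $g\in G_X$ define an isomorphism
\[
\Phi_g:X^1\to\R\times X/\R,\qquad \Phi_g\lambda=(\lambda(g(0)),\ \lambda'\circ g).
\]
Under the hypotheses of Lemma \ref{strong}(b), the operators $\Phi_{g_n}^{\pm1}$ are uniformly bounded and converge strongly to $\Phi_g^{\pm1}$.

Let $\lambda$ be a field of class $L^r$ or $C^0$ in time. By Theorem \ref{growth} and Lemma \ref{strong}, composition with $g_t$ is uniformly bounded and strongly continuous in $t$. So $\lambda_t'\circ g_t$ and $\Phi_{g_t}\lambda_t$ are of the same class as $\lambda$. By \eqref{flow} and \eqref{logid},
\[
(g_t(0),\log g_t')=\int_0^t\Phi_{g_s}\lambda_s\,ds .
\]
Hence the flow curve has the stated regularity and derivative, and it determines $\lambda$.

Conversely, let $(g_t)$ be a $W^{1,r}$ or $C^1$ curve starting at $\id$. Put $a_t=g_t(0)$ and $w_t=\log g_t'$. The map $u\mapsto e^u$ is analytic from $X$ to $L^2$, and $\int_0^{2\pi}e^{w_t}=2\pi$. So $w_t$ has the same regularity in $X$ as in $X/\R$, and $\int_0^{2\pi}\dot w_te^{w_t}=0$. Thus $\dot w_t\circ g_t^{-1}$ has mean zero. The field $\lambda_t=\Phi_{g_t}^{-1}(\dot a_t,\dot w_t)$ is of class $L^r$ or $C^0$, and
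\[
\partial_tg_t(x)=\dot a_t+\int_0^x\dot w_te^{w_t}
=\dot a_t+\int_{a_t}^{g_t(x)}\dot w_t\circ g_t^{-1}=\lambda_t(g_t(x)).
\]
So $(g_t)$ is the flow of $\lambda$.

Finally, let $\lambda^n\to\lambda$. Then $g^n_t\to g_t$ uniformly, the norms $\|\log(g^n_t)'\|_X$ are bounded, and
\[
\|\Phi_{g^n_t}\lambda^n_t-\Phi_{g_t}\lambda_t\|\le C\|\lambda^n_t-\lambda_t\|_{X^1}+\|(\Phi_{g^n_t}-\Phi_{g_t})\lambda_t\| .
\]
The last term tends to zero in $L^r$ by dominated convergence. If $\lambda$ is continuous, it tends to zero along every convergent sequence of times $t_n$, and hence uniformly. So the flow map is continuous. The same argument with $\Phi^{-1}$ shows that its inverse is continuous.
\end{proof}

\section{Proof of Theorem \ref{class}}

We say that $X$ has \emph{norm inflation} on a proper open arc $I$ if there is a sequence of smooth fields on $[0,1]\times S^1$, supported in $I$, along which $\sup_t\|\lambda_t'\|_X\to0$ and $\|\log g_1'\|_X\to\infty$.

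\begin{lemma}\label{glue}
If $X$ has norm inflation on every proper arc, then $g_1\notin G_X$ for some $\lambda\in C^0([0,1],X^1)$.
\end{lemma}

\begin{proof}
Choose disjoint open arcs $U_k$, smaller arcs $I_k\subset U_k$, and functions $\chi_k\in C_c^\infty(U_k)$ equal to $1$ on $I_k$. Let $m_k$ be the norm of multiplication by $\chi_k$ on $X$. Choose fields $\lambda^k$ supported in $I_k$ whose flows satisfy $\|\log(g^k_1)'\|_X\ge km_k$. Take them so small that $\lambda=\sum\lambda^k$ converges in $C^0([0,1],X^1)$. On $U_k$ the flow of $\lambda$ agrees with that of $\lambda^k$. If $g_1\in G_X$, then $\chi_k\log g_1'=\log(g_1^k)'$, so $km_k\le Cm_k$ for all $k$. This is impossible.
\end{proof}

Fix a proper open arc $I$.

\begin{lemma}\label{infl1}
Norm inflation on $I$ holds if $p<1$. It also holds if $X=B_{p,q}$ with $1\le p<\infty$, $1<q\le\infty$ and $q\ne p$.
\end{lemma}

\begin{proof}
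Fix distinct points $x_1,\dots,x_n\in I$. For smooth $b$ supported in $[-2,2]$, $d\in\Z^n$ and large $k$, put
\[
b^{d,k}(x)=\sum_{i=1}^nb\bigl(2^{k+d_i}(x-x_i)\bigr),\qquad \beta_j=2^{j/p}\|\Delta_jb\|_{L^p(\R)}\quad(j\in\Z).
\]
For fixed $j$, the $n$ terms of $\Delta_{k+j}b^{d,k}$ concentrate at distinct points as $k\to\infty$. Using \eqref{bump} to control the tails in $j$, we obtain
\begin{equation}\label{limit}
\lim_{k\to\infty}\|b^{d,k}\|_{B_{p,q}}=\Bigl\|\Bigl(\sum_i\beta_{j-d_i}^p\Bigr)^{1/p}\Bigr\|_{\ell^q(j\in\Z)} .
\end{equation}
The right side equals $n^{1/p}\|\beta\|_{\ell^q}$ when $d=0$. It tends to $n^{1/q}\|\beta\|_{\ell^q}$ as the gaps between the $d_i$ tend to infinity.

Let $b_\tau$ be the logarithm of the derivative of the time-$\tau$ map of $\eta$ on $\R$. Since $b_\tau/\tau\to\eta'$ smoothly, the sequence $\beta$ of $b_\tau$ satisfies $\|\beta\|_{\ell^\infty}\gtrsim\tau$ for small $\tau>0$.

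Suppose $p<1$. Run the $n$ fields $\tau2^{-k}\eta(2^k(x-x_i))$ one after another. By \eqref{sigma} and \eqref{concat}, $\sup_t\|\lambda_t'\|_X\lesssim n\tau$. For large $k$ we have $\log g_1'=b_\tau^{0,k}$, so \eqref{limit} gives
\[
\|\log g_1'\|_X\gtrsim\|b_\tau^{0,k}\|_{B_{p,\infty}}\gtrsim n^{1/p}\tau .
\]
Take $\tau=n^{-\epsilon}$ with $1<\epsilon<1/p$, and let $n\to\infty$.

In the second case, let $\alpha<\alpha'$ be the numbers $1/p$ and $1/q$ in increasing order, and put $\tau=n^{-(\alpha+\alpha')/2}$. By \eqref{limit} we can choose $d,e\in\Z^n$, one zero and the other widely spaced, so that for all large $k$
\[
\|\tau(\eta')^{d,k}\|_X\lesssim\tau n^\alpha,\qquad \|b_\tau^{e,k}\|_X\gtrsim\tau n^{\alpha'} .
\]
Let $h$ be the time-one map of the field $\sum_i(e_i-d_i)(\log2)\,\sigma_{l,N}(x-x_i)$. Here $l$ is so large that the supports of the terms are disjoint and lie in $I$. Since $q>1$, \eqref{sigma} allows us to choose $N$ so that the derivative of this field has norm at most $1/n$. Near $x_i$ we have $h(x)=x_i+2^{e_i-d_i}(x-x_i)$.

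Let $f$ be the time-one map of $\tau\sum_i2^{-k-d_i}\eta(2^{k+d_i}(x-x_i))$. For large $k$,
\[
\log(f\circ h)'-\log h'=b_\tau^{d,k}\circ h=b_\tau^{e,k}.
\]
So at least one of $\log h'$ and $\log(f\circ h)'$ has norm $\gtrsim\tau n^{\alpha'}\to\infty$. Both $h$ and $f\circ h$ are generated by fields with $\sup_t\|\lambda_t'\|_X\lesssim1/n+\tau n^\alpha\to0$.
\end{proof}

The remaining cases use oscillating fields. Let $1\le p\le\infty$, let $a\in C_c^\infty(I)$, and let $N$ be a large power of $2$. Put
\[
\xi_N(x)=N^{-1-1/p}a(x)\sin Nx .
\]
Let $h_{N,t}$ be its flow and $h_N=h_{N,1}$. Since $\hat a$ decays rapidly, for every $K$ we have
\begin{equation}\label{block}
\Delta_j(ae^{iNx})=\mathbf 1_{\{2^j=N\}}\,ae^{iNx}+O\bigl(\max(2^j,N)^{-K}\bigr)
\end{equation}
uniformly in $x$. In particular,
\begin{equation}\label{xi}
\limsup_{N\to\infty}\|\xi_N'\|_X\lesssim\|a\|_\infty .
\end{equation}
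We also fix a nonzero $a_0\in C_c^\infty(I)$.

\begin{lemma}\label{infl2}
Norm inflation on $I$ holds if $1\le p<\infty$ and $q<1$.
\end{lemma}

\begin{proof}
Put $\delta=N^{-1/p}\ge1/N$. In the variable $s=Nx$ the field is $\delta a(s/N)\sin s$, which is $O(\delta)$ in $C^4$. Its time-one map $\tilde h$ therefore satisfies $\tilde h-\id=O(\delta)$ and $\log\tilde h'=\delta a(s/N)\cos s+O(\delta^2)$ in $C^2$. Hence, for a fixed smooth diffeomorphism $g$, the function
\[
f=\log(g\circ h_N)'-\log g'-N^{-1/p}a\cos Nx
\]
satisfies $\|f\|_\infty+N^{-2}\|f''\|_\infty=O(\delta^2)$. Thus $\|\Delta_jf\|_\infty=O(\delta^2\min\{1,N^24^{-j}\})$, and so $\|f\|_X=O(\delta)$.

Choose $N_1\ll\dots\ll N_n$ successively and put $g=h_{N_1}\circ\dots\circ h_{N_n}$. Then $\log g'$ is as close as we wish in $X$ to $u=\sum_iN_i^{-1/p}a\cos N_ix$. Since $q<p$, H\"older's inequality and \eqref{block} give, for both the $B$ and the $F$ spaces,
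\[
\|u\|_X^q\gtrsim\sum_j2^{jq/p}\|\Delta_ju\|_q^q\gtrsim n\|a\|_q^q .
\]
By \eqref{concat} and \eqref{xi}, $g$ is generated by a field with $\sup_t\|\lambda_t'\|_X\lesssim n\|a\|_\infty$. Take $a=n^{-\epsilon}a_0$ with $1<\epsilon<1/q$.
\end{proof}

\begin{lemma}\label{infl3}
Norm inflation on $I$ holds if $p=\infty$ and $X\ne F_{\infty,2}$.
\end{lemma}

\begin{proof}
For constant $a$, the time-one map of $\dot s=a\sin s$ multiplies $\tan(s/2)$ by $e^a$. Its derivative is $(\cosh a-\sinh a\cos s)^{-1}$. The logarithm of this derivative has mean
\[
\Theta(a)=-2\log\cosh(a/2).
\]
For variable $a$ we have $h_{N,t}=\id+O(1/N)$, so $a$ changes by $O(1/N)$ along each trajectory. Therefore $\log h_N'=-\log(\cosh a-\sinh a\cos Nx)+O(1/N)$, and
\begin{equation}\label{weak}
\log h_N'\to\Theta(a)\quad\text{in the sense of distributions.}
\end{equation}

\emph{Case 1: $X=B_{\infty,q}$ with $q<\infty$, or $X=F_{\infty,q}$ with $q<2$.} Suppose that norm inflation fails. By \eqref{xi}, \eqref{weak} and lower semicontinuity, there are $\epsilon,C>0$ such that $\|\Theta(a)\|_X\le C$ whenever $a\in C_c^\infty(I)$ and $\|a\|_\infty\le2\epsilon$. Fix such a function $a_1$ which equals $\epsilon$ on an arc $I'$.

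Since $\Theta'(\epsilon)\ne0$, every $f\in C_c^\infty(I')$ with small supremum norm has the form $\Theta(a)-\Theta(a_1)$ with $a$ as above. Hence $\|f\|_X\le C'\|f\|_\infty$ on $C_c^\infty(I')$. By rotations and a partition of unity, the same holds on $C^\infty(S^1)$.

For $B_{\infty,q}$ this is contradicted by mollifying the indicator function of an arc, which satisfies $\|\Delta_jf\|_\infty\gtrsim1$ for all large $j$. For $F_{\infty,q}$, consider the Riesz product
\[
f=\operatorname{Im}\prod_{j=1}^n\bigl(1+in^{-1/2}\cos4^jx\bigr).
\]
Here $\|f\|_\infty\le\sqrt e$ and $\hat f(4^j)=\frac12n^{-1/2}$ for $1\le j\le n$. With $q_1=\max(q,1)<2$,
\[
\|f\|_X\gtrsim\Bigl(\sum_j\|\Delta_jf\|_{q_1}^{q_1}\Bigr)^{1/q_1}\gtrsim n^{1/q_1-1/2}\to\infty ,
\]
which is again a contradiction.

\emph{Case 2: $X=F_{\infty,q}$ with $2<q\le\infty$.} This includes $B_{\infty,\infty}$. Fix a finite $q_0\in(2,q]$ and put $Q(u)=\sup_x\sum_j|\Delta_ju(x)|^{q_0}$. Then $\|u\|_X\le Q(u)^{1/q_0}$.

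Let $g_t$ be the flow of a smooth field $\lambda$ supported in $I$, and put $f_t=g_t^{-1}$. Then $g_t\circ h_{N,t}$ is the flow of $\tilde\lambda_t=\lambda_t+(g_t'\xi_N)\circ f_t$, and
\[
\tilde\lambda_t'=\lambda_t'+\operatorname{Re}(Ae^{iNf_t}),\qquad A=a\circ f_t+O(1/N)\ \text{ in every }C^k .
\]
Uniformly in $t$, we have
\[
\sum_{j\ge0}\bigl\|\Delta_j(Ae^{iNf_t})-\varphi(2^{-j}Nf_t')Ae^{iNf_t}\bigr\|_\infty=O(1/N).
\]
Indeed, there are boundedly many $j$ with $2^j$ comparable to $N$, the constants depending on $\lambda$. For these, apply Taylor's formula to $A$ and $f_t$ in the convolution integral. For the other $j$ the main term vanishes, and integration by parts in the Fourier coefficients gives the bound $O(\max(2^j,N)^{-2})$.

The main terms occur only for $j\ge\log_2N-O(1)$. Over this range $\sum_j\|\Delta_j\lambda_t'\|_\infty\to0$. Since $\sum_j\varphi(2^{-j}\xi)^{q_0}\le1$, it follows that
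\[
\sup_tQ(\tilde\lambda_t')\le\sup_tQ(\lambda_t')+\|a\|_\infty^{q_0}+o(1).
\]
On the other hand, \eqref{weak} gives $\int\log(g_1\circ h_N)'\to\int\log g_1'+\int\Theta(a)$.

Start from the zero field and repeat this step $n$ times, with $a=\tau a_0$ and $0<\tau\le1$. We obtain a field supported in $I$ with
\[
\sup_t\|\lambda_t'\|_X\lesssim n^{1/q_0}\tau,\qquad -\int_{S^1}\log g_1'\gtrsim n\tau^2 .
\]
The function $\log g_1'$ is supported in $I$. Testing it against a smooth function of mean zero which equals $1$ on $I$, we get $\|\log g_1'\|_X\gtrsim n\tau^2$. Take $\tau=n^{-\epsilon}$ with $1/q_0<\epsilon<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
For the types (i) and (ii), the flow stays in $G_X$ by Theorem \ref{growth}. For type (iii) we apply \cite[Theorem 1.1]{JLX} to periodic fields. That theorem states that if $\lambda'\in L^1([0,M],\BMO(\R))$, then the flow maps have $A_\infty$ densities and $\log g_t'\in\BMO$. Every other critical space is covered by Lemmas \ref{infl1}--\ref{infl3}, and Lemma \ref{glue} applies to it. This proves the first assertion.

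In view of Theorem \ref{corr}, it remains to show that differentiability fails for $X=F_{p,\infty}$, $1\le p<\infty$, and for $X=\BMO$. In these spaces the closure $X_0$ of the smooth functions is a proper subspace. Choose an autonomous field $\lambda>0$ with $\lambda'\in X\setminus X_0$. Then $g_t$ is a $C^1$ diffeomorphism and
\[
\log g_t'=(\log\lambda)\circ g_t-\log\lambda .
\]
This function is continuous. It belongs to $W^{1,p}$ if $1<p<\infty$. If $p=1$ it belongs to $H^{3/2}$, because then $\lambda\in H^{3/2}\cap C^1$ and $g_t\in C^2$. In all cases $\log g_t'\in X_0$. As $t\to0$, $t^{-1}\log g_t'\to\lambda'$ in $L^1$. Since $\lambda'\notin X_0$, this limit does not exist in $X$.
\end{proof}

\section{Proof of Theorem \ref{teich}}

We recall the parametrization of $T_p$ on the real line. Let $\gamma$ be a sense-preserving M\"obius map from the circle to $\R\cup\{\infty\}$ which takes the three normalization points to $\{0,1,\infty\}$. For a normalized homeomorphism $g$, put $h=\gamma\circ g\circ\gamma^{-1}$ and $\ell_\gamma(g)=(\log h')\circ\gamma$.

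\begin{proposition}[{\cite{ST}, \cite{WM}, \cite[Theorems 1.1, 1.2 and \S3]{Ma}}]\label{chart}
For $1\le p<\infty$, $g\in T_p$ if and only if $h$ is locally absolutely continuous and $\ell_\gamma(g)\in B_p$. The map $\ell_\gamma:T_p\to B_p/\R$ is a real analytic diffeomorphism.
\end{proposition}

This holds for each of the three choices of $\gamma$, since conjugation by a M\"obius map acts linearly in the Bers embedding.

\begin{proof}[Proof of Theorem \ref{teich}]
Let $X=B_p$. First take $\gamma(x)=-\cot(x/2)$, so that $\gamma''/\gamma'=-\cot(x/2)$. For a field with values in $V_p$, \eqref{flow} and \eqref{logid} give
\begin{equation}\label{ell}
\ell_\gamma(g_t)=\int_0^t(S\lambda_s)\circ g_s\,ds,\qquad S\lambda=\lambda'-\lambda\cot(x/2).
\end{equation}

The operator $S:V_p\to B_p$ is bounded. This has to be checked only near $x=0$, where
\[
\lambda(x)\cot(x/2)=x\cot(x/2)\int_0^1\lambda'(sx)\,ds .
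\]
The homogeneous critical norm on the line is dilation invariant. By the $\BMO$ bound, the mean of $\lambda'(s\,\cdot)$ over $[-1,1]$ is $O((1+|\log s|)\|\lambda'\|_X)$. So for a fixed cut-off function $\chi$ at $0$, the function $\chi\lambda'(s\,\cdot)$ has norm $\lesssim(1+|\log s|)\|\lambda'\|_X$ in $X$. This bound is integrable in $s$.

Now apply Lemma \ref{strong} to \eqref{ell}, exactly as in the proof of Theorem \ref{corr}. It shows that $\ell_\gamma(g_t)$ is a $W^{1,r}$, respectively $C^1$, curve in $B_p$, and that this curve depends continuously on $\lambda$. By Proposition \ref{chart}, the same is true of $g_t$ in $T_p$.

For the converse, we show that $T_p\subset G_X$ and that the inclusion is a $C^1$ map. For any of the choices of $\gamma$, put $w=\ell_\gamma(g)\circ\gamma^{-1}$, which is defined modulo constants. Then $h(x)=\int_0^xe^w\big/\int_0^1e^w$. On bounded intervals, $\log h'$ depends smoothly on $g\in T_p$ in the $B_p$ norm, and $h$ does so in the norm of the space $Z$ of Section 6. For $p>1$ this follows from Lemma \ref{trud}. For $p=1$ it follows because $H^{1/2}\cap L^\infty$ is a Banach algebra. Away from the point $\gamma^{-1}(\infty)$,
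\[
\log g'=(\log h')\circ\gamma+\log\gamma'+\bigl(\log(\gamma^{-1})'\bigr)\circ h\circ\gamma .
\]
Composition with a smooth function is a smooth operation on $Z$, and $Z\subset B_p$. So on compact arcs avoiding $\gamma^{-1}(\infty)$, the function $\log g'$ depends smoothly on $g$ in the $B_p$ norm. Two choices of $\gamma$ and a partition of unity give the claim.

Consequently a $W^{1,r}$ or $C^1$ curve in $T_p$ is a curve of the same class in $G_X$, and this passage is continuous. By Theorem \ref{corr}, if the curve starts at $\id$, it is the flow of a unique field of class $L^r$ or $C^0$, which depends continuously on the curve. Since every $g_t$ fixes the three normalization points, this field takes its values in $V_p$.
\end{proof}

\end{document}
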